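\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,shuffle}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dynamic Universality of Linear Signature Equations\\ Driven by Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

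\begin{document}
\maketitle

\begin{abstract}
We prove a dynamic universal approximation theorem for path-dependent differential equations driven by a Lipschitz control and a geometric rough path of arbitrary H\"older regularity. Uniformly on closed bounded sets of well-posed data, the solution is approximated by solutions of equations whose coefficients are linear functionals of the signature of the solution. The coefficient of the Lipschitz control need only be continuous. The coefficient of the rough control must satisfy a Young-type condition, whose exponent we show to be sharp. No activation function is needed, and the approximating equations still do not explode for any control. This extends the theorem of Carrondo, Cuchiero, Hager and Harang, which assumes Lipschitz controls, Lipschitz coefficients of linear growth, and a monotone activation of logarithmic growth. Lastly, for equations with a drift, we show that signature equations approximate every continuous causal map if and only if the dimension of the solution is at least that of the noise.
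\end{abstract}

\tableofcontents

\section{Introduction}

A system has memory when its present motion depends on the trajectory that it has already followed. Delays, running extrema and averaged feedback are common sources of such dependence. If the system receives both regular and noisy inputs, it takes the form
\begin{equation}\label{eq:target}
\dd y_t=f(t,Y)\dd x_t+g(t,Y)\dd X_t,\quad t\in[T_0,T_1],\qquad Y|_{[0,T_0]}=w .
\end{equation}
Here $x$ is a Lipschitz path in $\RR^d$, $X$ is an $\eta$-H\"older geometric rough path over $\RR^{d'}$, and $Y$ is the rough path above the $\RR^m$-valued solution $y$. The coefficients at time $t$ may depend on all of $Y|_{[0,t]}$.

For simulation and learning, one would like to replace this past by a finite-dimensional state which is updated from $y$ alone. The truncated signature $S_t$ of the time-augmented path $(t,y_t)$ is such a state, and it leads to \emph{signature controlled differential equations} (Sig-CDEs)
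\begin{equation}\label{eq:sigcde}
\dd y_t=F(S_t)\dd(x,X)_t,\qquad F^{ij}(S)=c_0+c_1\,\sigma\big(\ip{\ell^{ij}}{S}\big).
\end{equation}
Carrondo, Cuchiero, Hager and Harang \cite[Theorem 4.7]{CCHH} proved that the solutions of \eqref{eq:sigcde} approximate those of \eqref{eq:target}, uniformly over bounded sets of controls and histories. They call this \emph{dynamic universality}. Their theorem has three restrictions.
\begin{enumerate}
\item There is no rough control. As they point out, their Gr\"onwall estimates do not reach even the Young regime $\eta>1/2$.
\item The coefficient $f$ is Lipschitz on compact sets and grows linearly.
\item The activation $\sigma$ is strictly monotone and grows logarithmically. This prevents explosion, but it excludes the linear model $F=\ip{\ell}{\cdot}$.
\end{enumerate}
We remove all three. What remains is a condition on $g$ that gives the rough integral a meaning, and the assumption that \eqref{eq:target} has exactly one solution.

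The main obstacle is that a uniformly small error in $g$ can have a large effect once it is integrated against $X$. We therefore write $g(t,Y)=\ip{p_t}{Y_t}$, where $p_t$ is a polynomial on the signature group that varies slowly with $t$. Averaging $p$ over a short window of the past preserves this slow variation and makes $p$ differentiable in time. It is then enough to approximate the time derivative uniformly, because integration in time maps linear signature functionals to linear signature functionals. A compactness argument replaces Gr\"onwall's inequality. Finally, we prevent explosion by a polynomial factor which switches off the controls at the boundary of a compact set. By the shuffle identity, the resulting coefficient is still linear. Our contributions are:
\begin{enumerate}[(i)]
\item a stability theorem for \eqref{eq:target}, for all $\eta\in(0,1)$, without Lipschitz or growth assumptions (Theorem \ref{thm:stability});
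\item dynamic universality of linear Sig-CDEs, and of Sig-CDEs with any non-constant smooth activation, with approximants that are solvable for all controls (Theorem \ref{thm:main});
\item global approximation in the controls, in the supremum norm for every increasing unbounded weight that outgrows the target solution (Corollary \ref{cor:global});
\item sharpness of the exponent in the condition on $g$ (Proposition \ref{prop:sharp});
\item for $x_t=t-T_0$, a proof that Sig-CDEs approximate all continuous causal maps exactly when $m\ge d'$ (Theorem \ref{thm:closure}).
\end{enumerate}
In the setting of (v) with $m\geq d'$, continuity of the solution map is thus necessary and sufficient for approximability. We do not know whether, for every equation \eqref{eq:target} with continuous coefficients, continuity of the solution map could replace the condition on $g$. We also give no rates.

\subsection{Related Literature}

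\paragraph{Signature-based models.}
The closest work is \cite{CCHH}. Its Theorem 4.7 is contained in the case $d'=0$ of Theorem \ref{thm:main}, and Corollary \ref{cor:global} strengthens its Theorem 4.11. Stochastic equations with signature coefficients are studied in \cite{CSFT}, and a universality theorem for them is announced in \cite{CCHH}. In \cite{BOT}, the dependence of a McKean--Vlasov equation on the law is approximated through expected signatures. In static approximation the signature is that of the input, so there is no feedback; see \cite{KLP,CST,CP} for density results and \cite{HSSWZ,ABPR} for rates.

\paragraph{Rough path-dependent dynamics.}
Existence and uniqueness results for equations such as \eqref{eq:target} can be found in \cite{AR,Aida,Ananova,KNP,GL}. Our coefficients are controlled paths in the sense of Gubinelli \cite{Gub}. The notion of solution, and the idea of estimating the defect of the Euler scheme by subdivision, are due to Davie \cite{Davie}. Deducing stability from uniqueness and compactness is Kamke's classical method; see \cite[Chapter II]{Hartman}.

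\paragraph{Approximation of controlled paths.}
Describing an integrand by slowly varying polynomials on the group is an idea of Lyons and Yang \cite{LY}. Over a fixed rough path, the density of controlled paths built from smooth functions by integration is proved in \cite{GRST}. Signature approximation of differentiable functionals together with their derivatives is developed in \cite{CGP,ST}. Lemma \ref{lem:density} is in the spirit of these results. What we need from it is an approximation that is causal and keeps the remainders bounded uniformly over balls of rough paths.

\section{Preliminaries}

\subsection{Tensor Algebras and H\"older Rough Paths}

For a word $u=i_1\cdots i_j$ in the letters $1,\dots,m$, put $e_u=e_{i_1}\otimes\cdots\otimes e_{i_j}$ and $|u|=j$. These tensors form an orthonormal basis of the tensor algebra $T(\RR^m)$. We write $T^\nu(\RR^m)$ for its truncation at level $\nu$, $\pi_\nu$ for the truncation map, $Z^{(j)}$ for the $j$-th level of $Z$, and $\delta_\rho$ for the dilation that multiplies level $j$ by $\rho^j$. The group $G^\nu(\RR^m)$ consists of the truncations of group-like elements. These satisfy the shuffle identity
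\[
\ip{\ell}{Z}\ip{\ell'}{Z}=\ip{\ell\shuffle\ell'}{Z},
\]
so every polynomial in the coordinates of a group-like element is a linear functional of it.

Let $\gamma\in(0,1)$. A \emph{$\gamma$-H\"older rough path} on $[a,b]$ is a path $Y$ in $G^{\lfloor1/\gamma\rfloor}(\RR^m)$, starting at $\one$, whose increments $Y_{s,t}=Y_s^{-1}\otimes Y_t$ satisfy
\[
\|Y\|_{\gamma;[a,b]}=\max_{1\le j\le\lfloor1/\gamma\rfloor}\ \sup_{a\le s<t\le b}\frac{|Y^{(j)}_{s,t}|^{1/j}}{(t-s)^\gamma}<\infty .
\]
This norm is subadditive under concatenation. We denote the closed ball of radius $R$ by $B^\gamma(R)$, and always equip it with uniform convergence. We use the following facts from Lyons' theory \cite{Lyons}, for which we refer to \cite[Chapters 7--10]{FV}.

\begin{enumerate}[(F1)]
\item \emph{Extension.} $Y$ extends uniquely to a group-like path on all levels with $|Y^{(j)}_{s,t}|\le C_j(t-s)^{j\gamma}$. This is its signature, again denoted by $Y$. On a ball, $C_j$ is uniform and each level depends continuously on $Y$.
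\item \emph{Compactness.} Balls are compact. If $Y^n\to Y$ within a ball and $\gamma'<\gamma$, then $(t-s)^{-j\gamma'}|(Y^n_{s,t}-Y_{s,t})^{(j)}|\to0$ uniformly in $s<t$, for every $j$. Every $Y$ is a uniform limit of signatures of Lipschitz paths with bounded $\gamma$-H\"older rough path norms.
\item \emph{Pairing.} A Lipschitz path $h$ and a rough path $Y$ have a canonical joint lift $(h,Y)$, which is bounded and continuous on products of balls. Its increment along a word with $i$ letters from $h$ and $j$ letters from $Y$ is $O((t-s)^{i+j\gamma})$. Taking a linear image gives the translation $h+Y$.
\item \emph{Differential equations.} Let $N=\lfloor1/\gamma\rfloor$, let $W_j$ be vector fields of class $C_b^{N+1}$, and let $\xi\in B^\gamma(R)$. The equation $\dd S=\sum_jW_j(S)\dd\xi^j$ has a unique solution, the limit of the classical solutions along the approximations in (F2). With $W_J=W_{j_1}\cdots W_{j_r}$ for $J=j_1\cdots j_r$,
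\[
\Big|S_t-S_s-\sum_{1\le|J|\le N}(W_J\id)(S_s)\ip{e_J}{\xi_{s,t}}\Big|\le C(t-s)^{(N+1)\gamma}.
\]
The solution has a canonical $\gamma$-H\"older lift. It depends continuously on the initial value, on $W\in C_b^{N+1}$ and on $\xi\in B^\gamma(R)$, and its norm is bounded on bounded sets of these arguments.
\end{enumerate}
For vector fields that are only of class $C^{N+1}$, a cut-off gives a unique solution which continues as long as it stays bounded.

\subsection{Signatures and Non-Anticipative Functionals}

Fix $0\le T_0<T_1$ and $0<\alpha<\eta<1$, and put $N=\lfloor1/\eta\rfloor$. All paths start at the origin, since a fixed starting point can be absorbed into the coefficients. A path on $[0,\tau]$ is continued to $[0,T_1]$ as a constant when needed.

By a \emph{continuous functional} we mean a function $f(t,Y)$ of $t\in[0,T_1]$ and an $\alpha$-H\"older rough path $Y$ which depends only on $(t,Y|_{[0,t]})$ and is continuous on $[0,T_1]\times B^\alpha(R)$ for each $R$. We write $\hat Y$ for the signature of the pair $(t,Y)$, in which time carries the letter $0$. Thus
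\begin{equation}\label{eq:timeint}
\ip{\ell\otimes e_0}{\hat Y_t}=\int_0^t\ip{\ell}{\hat Y_r}\dd r .
\end{equation}
The next lemma is the classical universality of signatures, cf.\ \cite{KLP,CST}.

\begin{lemma}\label{lem:SW}
On $[0,T_1]\times B^\alpha(R)$, every real continuous functional is a uniform limit of functionals $\ip{\ell}{\hat Y_t}$ with $\ell\in T(\RR^{1+m})$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Path-Dependent Controlled Differential Equations}

The \emph{data} of \eqref{eq:target} are a triple $z=(w,x,X)$. The history $w$ is an $\alpha$-H\"older rough path on $[0,T_0]$, while $x$ is a Lipschitz path and $X$ an $\eta$-H\"older rough path on $[T_0,T_1]$. Either control may be absent. We write $z_n\to z$ for uniform convergence with bounded norms. By (F2), closed bounded sets of data are compact.

Throughout, $f$ is a continuous functional with values in $\RR^{m\times d}$. The assumption on $g$ is the following.

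\begin{definition}\label{def:controlled}
A \emph{controlled functional} of order $k\ge0$ is a family $(g^u)_{|u|\le k}$ of $\RR^{m\times d'}$-valued continuous functionals, with $g=g^\varnothing$, for which there is an exponent
\[
\theta\in(1-\eta,1]
\]
with the following property. For each $R$ there is $M$ such that every $Y\in B^\alpha(R)$ admits a nondecreasing function $\mu:[T_0,T_1]\to[0,M]$ with
\begin{equation}\label{eq:controlled}
\sum_{|u|\le k}(t-s)^{\alpha|u|}\Big|g^u(t,Y)-\sum_{|v|\le k-|u|}g^{vu}(s,Y)\ip{e_v}{Y_{s,t}}\Big|\le(\mu_t-\mu_s)^\theta
\end{equation}
for all $T_0\le s<t\le T_1$.
\end{definition}

For $k=0$, this says that $t\mapsto g(t,Y)$ has finite $1/\theta$-variation, uniformly on balls. The inequality $\theta+\eta>1$ is Young's condition.

Put $\nu=\max\{k,\lfloor1/\alpha\rfloor\}$. In this section we regard $Y_t$ as an element of $T^\nu(\RR^m)$. Let $P_k=T^k(\RR^m)^{m\times d'}$, and define $p_t=p(t,Y)\in P_k$ by
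\[
\ip{p_t}{Z}=\sum_{|u|\le k}g^u(t,Y)\ip{e_u}{Y_t^{-1}\otimes Z}.
\]
Then $p$ is a continuous functional, and $g^u(t,Y)=\ip{p_t}{Y_t\otimes e_u}$. We may therefore specify either $p$ or $(g^u)$. With the notation
\[
\|p\|_{Z,\lambda}=\sum_{|u|\le k}\lambda^{|u|}\,|\ip{p}{Z\otimes e_u}|,
\]
Chen's relation $Y_t=Y_s\otimes Y_{s,t}$ turns \eqref{eq:controlled} into
\begin{equation}\label{eq:slow}
\|p_t-p_s\|_{Y_t,(t-s)^\alpha}\le(\mu_t-\mu_s)^\theta .
\end{equation}
A fixed $p\in P_k$ defines polynomial vector fields on $T^\nu(\RR^m)$ and an Euler step,
\[
V^p_j(Z)=\sum_{i=1}^m\ip{p^{ij}}{Z}\,Z\otimes e_i,\qquad
E^p(Z,A)=Z+\sum_{1\le|J|\le N}(V^p_J\id)(Z)\ip{e_J}{A},
\]
where $1\le j\le d'$ and $A\in G^N(\RR^{d'})$.

\begin{definition}\label{def:solution}
An $\alpha$-H\"older rough path $Y$ on $[0,\tau]$ which extends $w$ \emph{solves} \eqref{eq:target} if the defects
\[
D_{s,t}=Y_t-E^{p_s}(Y_s,X_{s,t})-\int_s^tY_r\otimes f(r,Y)\dd x_r
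\]
satisfy $\sum_{[s,t]\in\cP}|D_{s,t}|\to0$ as the mesh $|\cP|$ of a partition $\cP$ of $[T_0,\tau]$ tends to zero. The data $z$ are \emph{well-posed} if there is a solution $Y(z)$ on $[0,T_1]$ and every solution on an interval $[0,\tau]$ is a restriction of it.
\end{definition}

\begin{example}\label{ex}
\begin{enumerate}[(a)]
\item If $d'=0$, there is no condition on $g$, the choice of $\eta\in(\alpha,1)$ is irrelevant, and Definition \ref{def:solution} is the Riemann--Stieltjes integral equation. For $\alpha>1/2$, the hypotheses of \cite[Theorem 4.7]{CCHH} make $f$ a continuous functional. They also make all data well-posed, by \cite[Theorem 3.1 and Proposition 3.6]{CCHH}.
\item If $\alpha>1-\eta$, which is possible when $\eta>1/2$, then $\varphi(y_t,y_{(t-r)^+})$ is controlled for every locally Lipschitz $\varphi$, with $k=0$ and $\theta=\alpha$.
\item Let $\eta$ be arbitrary and $\varphi$ smooth. Let $A_t=A(t,Y)$ be a continuous functional whose $1/\theta$-variation in time is bounded on balls, for some $\theta\in(1-\eta,1]$. Running maxima and convolutions of $y$ with smooth kernels are examples. Then $g=\varphi(y_t,A_t)$ is controlled, with $g^u=\partial_y^u\varphi(y_t,A_t)$ and $(k+1)\alpha\ge1$. Indeed, the symmetric part of $Y^{(j)}_{s,t}$ is $(y_t-y_s)^{\otimes j}/j!$, so Taylor's formula bounds the left side of \eqref{eq:controlled} by $C(t-s+|A_t-A_s|)$.
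\end{enumerate}
\end{example}

Let $(f_n,g_n)$ and $(f,g)$ be coefficients with the same $k$ and $\theta$. We say that $(f_n,g_n)\to(f,g)$ \emph{boundedly} if two conditions hold for each $R$. First, $f_n\to f$ and $p_n\to p$ uniformly on $[0,T_1]\times B^\alpha(R)$. Second, the constant $M$ in Definition \ref{def:controlled} can be chosen independently of $n$. The main result of this section is the following.

\begin{theorem}[Stability]\label{thm:stability}
Let $(f_n,g_n)\to(f,g)$ boundedly, and let $z_n\to z$, where $z$ is well-posed for $(f,g)$. Let $Y^n$ be any solution on $[0,\tau_n]$ for the coefficients $(f_n,g_n)$ and the data $z_n$. Then
\[
\sup_n\|Y^n\|_{\eta;[T_0,\tau_n]}<\infty\qquad\text{and}\qquad\sup_{t\le\tau_n}|Y^n_t-Y(z)_t|\to0 .
\]
\end{theorem}

\subsection{A Priori Estimates}

We first record three properties of the Euler step.

\begin{lemma}\label{lem:euler}
Let $|p|,|p'|,|Z|,|Z'|\le M$ and $0<\lambda\le1$. Let $A,A'\in G^N(\RR^{d'})$ have $j$-th levels bounded by $(M\lambda)^j$. Then, with $C$ independent of $\lambda$ and of these elements,
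\begin{align}
|E^p(Z,A)-Z|\le C\lambda,\quad |E^p(Z,A)-E^p(Z',A)-(Z-Z')|&\le C\lambda|Z-Z'|,\label{eq:E1}\\
|E^p(Z,A)-E^{p'}(Z,A)|&\le C\lambda\|p-p'\|_{Z,\lambda},\label{eq:E2}\\
|E^p(E^p(Z,A),A')-E^p(Z,A\otimes A')|&\le C\lambda^{N+1}.\label{eq:E3}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

The next estimate shows that a solution is more regular than Definition \ref{def:solution} requires. This gain supplies the compactness used below.

\begin{proposition}\label{prop:apriori}
Let $Y$ solve \eqref{eq:target} on $[0,\tau]$. Suppose that $M$ bounds $|Y_t|$, $|f(t,Y)|$, $|p_t|$ and $\mu_t$ on $[T_0,\tau]$, and also the norms of $x$ and $X$. Put $\kappa=\min\{\eta+\theta,(N+1)\eta\}-1>0$. Then
\[
|Y^{(j)}_{s,t}|\le C(t-s)^{j\eta}\quad(1\le j\le\nu),\qquad\sum_{[s,t]\in\cP}|D_{s,t}|\le C|\cP|^\kappa
\]
for all $T_0\le s<t\le\tau$ and all partitions $\cP$ of $[T_0,\tau]$. The constant $C$ depends only on $M,T_1,k,\alpha,\eta,\theta$ and the dimensions.
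\end{proposition}

\begin{proof}
Fix $[a,b]\subset[T_0,\tau]$ with $a<b$, and set
\[
\rho_0=\max\Big\{(b-a)^\eta,\ \max_{t\in[a,b]}\max_{1\le j\le\nu}|Y^{(j)}_{a,t}|^{1/j}\Big\}\le C .
\]
Let $\rho$ be either $\rho_0$ or $\max\{\rho_0,1\}$. We rescale by the invertible linear map $\Lambda Z=Y_a\otimes\delta_\rho Z$, putting
\[
Z_t=\Lambda^{-1}Y_t,\qquad\tilde p_t=p_t\circ\Lambda,\qquad\tilde X=\delta_{1/\rho}X,\qquad\tilde D=\Lambda^{-1}D .
\]
On $[a,b]$, each level of $Z_t=\delta_{1/\rho}Y_{a,t}$ has norm at most $1$, and $|\tilde p_t|\le C$. Since $\Lambda(Z\otimes e_i)=\rho\,(\Lambda Z)\otimes e_i$, we have $\Lambda E^{\tilde p}(Z,\tilde X_{s,t})=E^p(\Lambda Z,X_{s,t})$. Hence
\[
\tilde D_{s,t}=Z_t-E^{\tilde p_s}(Z_s,\tilde X_{s,t})-I_{s,t},\qquad I_{s,t}=\frac1\rho\int_s^tZ_r\otimes f(r,Y)\dd x_r,
\]
and $|I_{s,t}|\le C(t-s)/\rho$.

Take $[s,t]\subset[a,b]$ with midpoint $r$. Put $\lambda=(t-s)^\eta/\rho\le1$ and $Z'=E^{\tilde p_s}(Z_s,\tilde X_{s,r})$. Then
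\begin{align*}
\tilde D_{s,t}=\tilde D_{r,t}&+\big[E^{\tilde p_r}(Z_r,\tilde X_{r,t})-E^{\tilde p_s}(Z_r,\tilde X_{r,t})\big]\\
&+\big[E^{\tilde p_s}(Z_r,\tilde X_{r,t})-E^{\tilde p_s}(Z',\tilde X_{r,t})-I_{s,r}\big]\\
&+\big[E^{\tilde p_s}(Z',\tilde X_{r,t})-E^{\tilde p_s}(Z_s,\tilde X_{s,t})\big].
\end{align*}
We apply \eqref{eq:E2} to the first bracket. By \eqref{eq:slow} and $(t-s)^\eta\le C(r-s)^\alpha$,
\[
\|\tilde p_r-\tilde p_s\|_{Z_r,\lambda}=\|p_r-p_s\|_{Y_r,(t-s)^\eta}\le C(\mu_t-\mu_s)^\theta .
\]
We apply \eqref{eq:E1} to the second bracket, using $Z_r-Z'=\tilde D_{s,r}+I_{s,r}$, and \eqref{eq:E3} to the third. This gives
\[
|\tilde D_{s,t}|\le(1+C\lambda)\big(|\tilde D_{s,r}|+|\tilde D_{r,t}|\big)+C\lambda\Big((\mu_t-\mu_s)^\theta+\lambda^N+\frac{t-s}\rho\Big).
\]
Let $\Sigma_i$ be the sum of $|\tilde D|$ over the $2^i$ dyadic subintervals of $[s,t]$, and let $\lambda_i=2^{-i\eta}\lambda$. Summing the last inequality and using concavity, we obtain
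\[
\Sigma_i\le(1+C\lambda_i)\Sigma_{i+1}+C\lambda_i\Big(2^{i(1-\theta)}(\mu_t-\mu_s)^\theta+2^i\lambda_i^N+\frac{t-s}\rho\Big).
\]
Now $\Sigma_i\to0$ because $Y$ is a solution, and $\prod_i(1+C\lambda_i)\le C$. The error terms are summable because $\eta+\theta>1$ and $(N+1)\eta>1$. Therefore
\begin{equation}\label{eq:defect}
|\tilde D_{s,t}|\le C\lambda\Big((\mu_t-\mu_s)^\theta+\lambda^N+\frac{t-s}\rho\Big).
\end{equation}

First take $\rho=\rho_0$. The bracket in \eqref{eq:defect} is bounded, so \eqref{eq:E1} gives $|Z_t-\one|\le C(b-a)^\eta/\rho_0$ on $[a,b]$. If $\rho_0>(b-a)^\eta$, then for some $t$ a positive level of $Z_t$ has norm exactly $1$. In either case $\rho_0\le C(b-a)^\eta$, which is the first assertion.

Next take $\rho=\max\{\rho_0,1\}$. As $\Lambda$ is bounded and $N\eta\le1$, \eqref{eq:defect} gives
\[
|D_{s,t}|\le C(t-s)^\eta(\mu_t-\mu_s)^\theta+C(t-s)^{(N+1)\eta}.
\]
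The second assertion follows, since H\"older's inequality yields
\[
\sum_{[s,t]\in\cP}(t-s)^\eta(\mu_t-\mu_s)^\theta\le|\cP|^{\eta+\theta-1}T_1^{1-\theta}M^\theta.\qedhere
\]
\end{proof}

\subsection{Stability under Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Proposition \ref{prop:apriori}, each $Y^n$ is $\eta$-H\"older on $[T_0,\tau_n]$. It thus suffices to show that every subsequence has a further subsequence along which both conclusions hold.

Write $Y=Y(z)$ and $R_0=\|Y\|_{\alpha;[T_0,T_1]}+1$. Since $\eta>\alpha$, the function $t\mapsto\|Y^n\|_{\alpha;[T_0,t]}$ is continuous and vanishes at $T_0$. Let $t_n\le\tau_n$ be the last time at which it is at most $R_0$. If $t_n<\tau_n$, its value at $t_n$ is exactly $R_0$.

The stopped paths $\bar Y^n=Y^n_{\cdot\wedge t_n}$ lie in one ball $B^\alpha(R)$. By bounded convergence of the coefficients, Proposition \ref{prop:apriori} applies on $[T_0,t_n]$ with a constant independent of $n$. By (F2), along a subsequence, $t_n\to t_*$ and $\bar Y^n\to\bar Y$ uniformly. The uniform $\eta$-H\"older bound and (F2) also give
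\begin{equation}\label{eq:normconv}
\|\bar Y^n\|_{\alpha;[T_0,T_1]}\to\|\bar Y\|_{\alpha;[T_0,T_1]}.
\end{equation}

Fix a partition $\cP$ of $[T_0,t_*]$. For $[s,t]\in\cP$, the defect of $Y^n$ on $[s\wedge t_n,t\wedge t_n]$ converges to the defect $D_{s,t}$ of $\bar Y$ for $(f,g)$ and $z$. For the Euler step, this follows from the convergence of $p_n$ and the continuity of $p$. For the integral, the integrands converge uniformly, and the integrators converge uniformly with bounded Lipschitz constants. Hence $\sum_{\cP}|D_{s,t}|\le C|\cP|^\kappa$, so $\bar Y$ is a solution on $[0,t_*]$. Well-posedness gives $\bar Y=Y_{\cdot\wedge t_*}$.

The limit in \eqref{eq:normconv} is therefore at most $R_0-1$. Consequently $t_n=\tau_n$ for all large $n$ in the subsequence, and both conclusions follow.
\end{proof}

\section{Signature Controlled Differential Equations}

A \emph{readout} is a map $F:T^L(\RR^{1+m})\to\RR^{m\times(d+d')}$ of class $C^{N+1}$, where $L\ge\nu$. If $d'=0$, we only require $F$ to be locally Lipschitz. With $\xi=(x,X)$, the Sig-CDE with readout $F$ is the finite-dimensional equation
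\begin{equation}\label{eq:lift}
\dd S_t=S_t\otimes e_0\dd t+\sum_{i=1}^m\sum_{j=1}^{d+d'}F^{ij}(S_t)\,S_t\otimes e_i\dd\xi^j_t,\qquad S_{T_0}=\pi_L\hat w_{T_0}.
\end{equation}
It is solved by (F4) with the driver $(t,x,X)$, or as an ordinary differential equation if $d'=0$. The canonical lift of the coordinates $\ip{e_i}{S_t}$, $1\le i\le m$, continues $w$ to a rough path $Y^F(z)$, and $S_t=\pi_L\hat Y^F_t$. This identity is Chen's relation when $X$ is Lipschitz, and it follows in general by (F2)--(F4).

The same approximation shows that $Y^F$ depends only on the function that $F$ induces on group-like elements. In particular, any polynomial in $S$ that occurs in $F$ may be replaced by a linear functional, at the price of increasing $L$.

\subsection{Well-Posedness}

Polynomial readouts can cause explosion. To prevent it, we use two polynomial functions of $S$ that do not change while the controls are switched off:
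\[
y(S)=(\ip{e_i}{S})_{i=1}^m,\qquad\Theta(S)=S\otimes\exp\big(-\ip{e_0}{S}\,e_0\big).
\]

\begin{lemma}[Confinement]\label{lem:confine}
For $a,A>0$, the set
\[
\cC=\big\{S\in T^L(\RR^{1+m}):\ip{e_\varnothing}{S}=1,\ \ip{e_0}{S}\in[T_0,T_1],\ |y(S)|\le a,\ |\Theta(S)|\le A\big\}
\]
is compact. Suppose that $F$ vanishes at the points of $\cC$ where $|y|=a$ or $|\Theta|=A$. If $S_{T_0}\in\cC$, then for all controls the solution of \eqref{eq:lift} exists on $[T_0,T_1]$ and stays in $\cC$.
\end{lemma}

\begin{proof}
Compactness follows from $S=\Theta(S)\otimes\exp(\ip{e_0}{S}e_0)$. Along a solution, $\ip{e_\varnothing}{S_t}=1$ and $\ip{e_0}{S_t}=t$. So the solution cannot leave $\cC$ before a time $\tau$ at which $|y|=a$ or $|\Theta|=A$. Both $y$ and $\Theta$ are constant along the curve $S_\tau\otimes\exp((t-\tau)e_0)$, $t\in[\tau,T_1]$. This curve therefore stays in $\cC$, and $F$ vanishes on it. It solves \eqref{eq:lift} for every Lipschitz control, and hence for every control. By uniqueness, the solution follows it after time $\tau$.
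\end{proof}

\subsection{Dynamic Universal Approximation}

We call $\sigma:\RR\to\RR$ an \emph{activation} if it is non-constant and of class $C^{N+1}$. If $d'=0$, we also admit every locally Lipschitz function that is strictly monotone on some interval. The identity is an activation, and there is no growth condition. We measure errors by
\[
d_\gamma(Y,Y')=\max_{1\le j\le\nu}\ \sup_{T_0\le s<t\le T_1}\frac{|(Y_{s,t}-Y'_{s,t})^{(j)}|}{(t-s)^{j\gamma}} .
\]
For paths with the same history, this dominates the $\gamma$-H\"older seminorm of $y-y'$ on $[0,T_1]$.

Let $K$ be a closed bounded set of well-posed data. Theorem \ref{thm:stability}, applied to a constant sequence of coefficients, shows that $z\mapsto Y(z)$ is continuous on $K$. It also shows that $\|Y(z)\|_{\eta;[T_0,T_1]}$ is bounded on $K$. The following suprema over $z\in K$ and $t\in[T_0,T_1]$ are therefore finite:
\[
a_K=\sup|y(z)_t|,\qquad b_K=\sup\max_{i,j}\big|(f,g)^{ij}(t,Y(z))\big| .
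\]

\begin{theorem}[Dynamic universality]\label{thm:main}
Let $0<\alpha<\eta<1$. Let $f$ be a continuous functional, $g$ a controlled functional, and $K$ a closed bounded set of well-posed data for \eqref{eq:target}. For every activation $\sigma$ there are $c_0\in\RR$, $c_1>0$ and $\ell_n\in T(\RR^{1+m})^{m\times(d+d')}$ such that the readouts
\[
F_n^{ij}(S)=c_0+c_1\,\sigma\big(\ip{\ell_n^{ij}}{S}\big)
\]
have the following properties.
\begin{enumerate}[(i)]
\item For every history that occurs in $K$ and for all controls $(x,X)$, of any size, the Sig-CDE has a unique solution $Y^n$ on $[0,T_1]$. On $[T_0,T_1]$ it satisfies $|y^n_t|\le a_K+1$ and $|F_n^{ij}(S_t)|\le b_K+2$.
\item For every $\gamma<\eta$, and for every $\gamma<1$ if $d'=0$,
\[
\sup_{z\in K}d_\gamma\big(Y^n(z),Y(z)\big)\to0 .
\]
\end{enumerate}
If $\sigma$ is the identity, one may take $c_0=0$ and $c_1=1$, so that $F_n=\ip{\ell_n}{\cdot}$ is linear.
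\end{theorem}

We first approximate the coefficients. Let $\mathcal A\subset T(\RR^{1+m})$ be the span of $e_\varnothing$ and the words that end in the letter $0$.

\begin{lemma}\label{lem:density}
There are $\phi_n\in T(\RR^{1+m})^{m\times d}$ and $\beta_{n,v}\in\mathcal A^{m\times d'}$, indexed by the words $v$ in $1,\dots,m$ with $|v|\le k$, such that
\[
f_n(t,Y)=\ip{\phi_n}{\hat Y_t},\qquad p_n(t,Y)=\sum_{|v|\le k}\ip{\beta_{n,v}}{\hat Y_t}\,e_v
\]
define coefficients $(f_n,g_n)$ which converge boundedly to $(f,g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:SW}, we can choose $f_n$ within $1/n$ of $f$ on $[0,T_1]\times B^\alpha(n)$. We turn to $p$. The value $p_0$ does not depend on $Y$. Put $p_t=p_0$ for $t<0$, and for $0<\delta\le1$ define
\[
p^\delta_t=\frac1\delta\int_{t-\delta}^tp_r\dd r=p_0+\int_0^t\frac{p_r-p_{r-\delta}}\delta\dd r .
\]
By uniform continuity, $p^\delta\to p$ uniformly on each $[0,T_1]\times B^\alpha(R)$. We claim that $p^\delta$ satisfies \eqref{eq:slow} on $B^\alpha(R)$ with a bound $M$ that does not depend on $\delta$.

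Fix $Y\in B^\alpha(R)$, and let $\mu$ be as in \eqref{eq:slow}. Constants below depend on $R$, but not on $Y$ or $\delta$. Since $p$ is bounded, we can extend $\mu$ to $[-1,T_0)$ by a negative constant, depending only on $R$, so that \eqref{eq:slow} holds for all $-1\le s<t\le T_1$ with $t\ge T_0$. Put $\mu^\delta_t=\delta^{-1}\int_{t-\delta}^t\mu_r\dd r$. This function is nondecreasing and uniformly bounded. We shall also use the change of base point
\begin{equation}\label{eq:base}
\|q\|_{Y_t,h^\alpha}\le C\|q\|_{Y_r,h^\alpha},\qquad q\in P_k,\quad0\le t-r\le h .
\end{equation}
It follows from $\ip{q}{Y_t\otimes e_u}=\sum_v\ip{e_v}{Y_{r,t}}\ip{q}{Y_r\otimes e_{vu}}$ and (F1).

Let $T_0\le s<t\le T_1$. If $t-s\le\delta$, then \eqref{eq:base} with $h=\delta$ and H\"older's inequality give
\[
\|p^\delta_t-p^\delta_s\|_{Y_t,(t-s)^\alpha}\le\frac C\delta\int_s^t(\mu_r-\mu_{r-\delta})^\theta\dd r\le C\Big(\frac{t-s}\delta\Big)^{1-\theta}(\mu^\delta_t-\mu^\delta_s)^\theta .
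\]
If $t-s>\delta$, write $p^\delta_t-p^\delta_s=\delta^{-1}\int_0^\delta(p_{t-r}-p_{s-r})\dd r$. Here $t-r>s\ge T_0$. By \eqref{eq:base} with $h=t-s$ and Jensen's inequality,
\[
\|p^\delta_t-p^\delta_s\|_{Y_t,(t-s)^\alpha}\le\frac C\delta\int_0^\delta(\mu_{t-r}-\mu_{s-r})^\theta\dd r\le C(\mu^\delta_t-\mu^\delta_s)^\theta .
\]
This proves the claim.

Now take $\delta=1/n$. The integrand $(p_r-p_{r-\delta})/\delta$ is a continuous functional. By Lemma \ref{lem:SW}, there is a $P_k$-valued linear signature functional $q_n$ within $1/n$ of it on $[0,T_1]\times B^\alpha(n)$. Set
\[
p_n(t,Y)=p_0+\int_0^tq_n(r,Y)\dd r .
\]
By \eqref{eq:timeint}, this has the required form. For $n\ge R$, the difference $p_n-p^{1/n}$ vanishes at time $0$ and is $1/n$-Lipschitz in time on $B^\alpha(R)$. Hence $p_n\to p$ uniformly there, and $p_n$ satisfies \eqref{eq:slow} with $C(\mu^{1/n}_t+t)$ in place of $\mu_t$, up to an additive constant. Each of the finitely many $p_n$ with $n<R$ is Lipschitz in time, uniformly on $B^\alpha(R)$, and so satisfies \eqref{eq:slow} as well.
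\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the tensors of Lemma \ref{lem:density}, consider the polynomial readouts
\[
H_n(S)=\Big(\ip{\phi_n}{S},\ \sum_{|v|\le k}\ip{\beta_{n,v}}{S}\ip{e_v}{S}\Big),
\]
where $L=L_n\ge\nu$ is at least the degree of all these tensors.

\smallskip
\emph{Step 1: $Y^{H_n}$ solves the path-dependent equation with coefficients $(f_n,g_n)$.}
Fix $n$ and a compact interval on which the solution $S$ of \eqref{eq:lift} exists. Let $\Pi:T^L(\RR^{1+m})\to T^\nu(\RR^m)$ delete all words that contain the letter $0$ or are longer than $\nu$. It is an algebra homomorphism, and $\Pi S_t=Y_t$. We apply $\Pi$ to the expansion in (F4) and sort its terms.

Let $W_j$ be the vector fields of \eqref{eq:lift} that belong to the components of $X$. Since the entries of $\beta_{n,v}$ lie in $\mathcal A$, we have $\ip{\beta_{n,v}}{S\otimes e_i}=0$ for $i\ge1$. The functions $\ip{\beta_{n,v}}{\cdot}$ are thus annihilated by every $W_j$. It follows that
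\[
(W_J\Pi)(S_s)=(V_J^{p}\id)(Y_s),\qquad p=p_n(s,Y),
\]
for all words $J$ in these letters. Together, these words contribute $E^{p}(Y_s,X_{s,t})-Y_s$.

The single letter for time contributes nothing, because $\Pi(S\otimes e_0)=0$. The single letters from $x$ contribute
\[
Y_s\otimes f_n(s,Y)(x_t-x_s)=\int_s^tY_r\otimes f_n(r,Y)\dd x_r+O((t-s)^{1+\eta}).
\]
All remaining words contribute $O((t-s)^{1+\eta})$, by (F3). Hence $|D_{s,t}|\le C_n\big((t-s)^{1+\eta}+(t-s)^{(N+1)\eta}\big)$, as required.

\smallskip
\emph{Step 2: convergence on $K$.}
We claim that for large $n$ the solution $Y^{H_n}(z)$ exists on $[0,T_1]$ for all $z\in K$, with $\eta$-H\"older norm on $[T_0,T_1]$ bounded independently of $n$ and $z$. A solution of \eqref{eq:lift} can only cease to exist if the signature becomes unbounded. If the claim failed, there would thus be $n_j\to\infty$, $z_j\in K$ and times $\tau_j$ with $\|Y^{H_{n_j}}(z_j)\|_{\eta;[T_0,\tau_j]}\to\infty$. After passing to a subsequence with $z_j\to z\in K$, this contradicts Theorem \ref{thm:stability}.

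The same theorem gives $Y^{H_{n_j}}(z_j)\to Y(z)$ whenever $n_j\to\infty$ and $z_j\to z$ in $K$. Since $K$ is compact and $z\mapsto Y(z)$ is continuous, the convergence is uniform on $K$. By (F2), it holds in $d_\gamma$ for every $\gamma<\eta$. Moreover, $H_n(S_t)=(f_n,g_n)(t,Y^{H_n}(z))$ converges to $(f,g)(t,Y(z))$, uniformly in $t\in[T_0,T_1]$ and $z\in K$.

\smallskip
\emph{Step 3: the activation and the absence of explosion.}
Choose $s_0$ in the interior of an interval on which $\sigma$ is strictly monotone. If $d'>0$, choose this interval so that $\sigma'$ has no zero on it. For large $c_1$ and $c_0=-c_1\sigma(s_0)$, the function
\[
\varsigma(s)=c_0+c_1\sigma(s_0+s)
\]
vanishes at $0$ and maps an interval $I\ni0$ homeomorphically onto $[-b_K-2,b_K+2]$. If $d'>0$, this map is a $C^{N+1}$-diffeomorphism. For the identity we take $s_0=c_0=0$ and $c_1=1$. These choices depend only on $\sigma$ and $b_K$.

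Fix $\varepsilon>0$ and $\gamma<\eta$. By Step 2, we can fix $H=H_n$ with $\sup_Kd_\gamma(Y^H,Y)<\varepsilon$ such that $|y|\le a_K+\frac12$ and $|H^{ij}|\le b_K+\frac12$ on the compact set
\[
\cS=\{\pi_L\hat Y^H(z)_t:z\in K,\ t\in[T_0,T_1]\}.
\]
Define $\cC$ as in Lemma \ref{lem:confine}, with $a=a_K+1$ and $A=1+\max_{\cS}|\Theta|$. Choose a compact neighbourhood $U$ of $\cS$ on which $|y|<a$, $|\Theta|<A$ and $|H^{ij}|\le b_K+\frac34$. Let $\omega:\RR\to[-b_K-1,b_K+1]$ be smooth, with $\omega(s)=s$ for $|s|\le b_K+\frac34$.

By the Weierstrass theorem, there are polynomials $Q_q^{ij}$ that converge to $(\varsigma|_I)^{-1}\circ\omega\circ H^{ij}$ as $q\to\infty$, on a closed ball containing $\cC\cup U$. The convergence can be taken in $C^{N+1}$ if $d'>0$, and uniform if $d'=0$. Set
\[
\chi_q=\Big(1-\frac{|y|^{2q}}{a^{2q}}\Big)\Big(1-\frac{|\Theta|^{2q}}{A^{2q}}\Big),\qquad G_q^{ij}=\varsigma\big(\chi_qQ_q^{ij}\big).
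\]
Since $s_0+\chi_qQ_q^{ij}$ is a polynomial, the shuffle identity puts $G_q$ in the form stated in the theorem.

On $\cC$ we have $0\le\chi_q\le1$, and $Q_q^{ij}$ takes values in $I$ for large $q$. So $\chi_qQ^{ij}_q\in I$, and $|G_q^{ij}|\le b_K+2$ there. Furthermore, $G_q$ vanishes where $|y|=a$ or $|\Theta|=A$. Every history in $K$ gives an initial value in $\cS\subset\cC$. Lemma \ref{lem:confine} now yields (i) for $G_q$.

On $U$, the factor $\chi_q$ tends to $1$ with all derivatives. Hence $G_q\to H$ on $U$, in $C^{N+1}$ if $d'>0$ and uniformly if $d'=0$. Multiply both systems of vector fields by a smooth cut-off which is supported in $U$ and equals $1$ near $\cS$. By (F4), or by Gr\"onwall's inequality if $d'=0$, the solutions of the cut-off systems converge uniformly on $K$, with bounded $\eta$-H\"older lifts. For large $q$ they stay where the cut-off equals $1$, so they solve the original systems. By (F2), we obtain $\sup_Kd_\gamma(Y^{G_q},Y)<2\varepsilon$ for large $q$.

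Taking $\varepsilon\to0$ and $\gamma\uparrow\eta$ produces the sequence $(F_n)$. If $d'=0$, then (i) makes the solutions uniformly Lipschitz on $[T_0,T_1]$ for $z\in K$, and interpolation gives (ii) for every $\gamma<1$.
\end{proof}

The bounds in (i) turn this into a global result. Fix $B>0$, and write $r(z)=\|x\|_{\mathrm{Lip}}+\|X\|_\eta$. Put
\[
K_r=\{z:\|w\|_\alpha\le B,\ r(z)\le r\},\qquad a(r)=a_{K_r},\qquad b(r)=b_{K_r}.
\]

\begin{corollary}[Global approximation]\label{cor:global}
Suppose that all data with $\|w\|_\alpha\le B$ are well-posed, and let $\sigma$ be an activation. There is one sequence of Sig-CDEs of the form \eqref{eq:sigcde}, linear if $\sigma=\id$, whose solutions exist for all these data and converge to $Y$ in $d_\gamma$, uniformly on each $K_r$, for all $\gamma<\eta$. The constants $c_0,c_1$ may depend on $n$. For every nondecreasing $\psi:[0,\infty)\to(0,\infty)$, this sequence has the following properties.
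\begin{enumerate}[(a)]
\item If $1+a(r)=o(\psi(r))$ as $r\to\infty$, then
\[
\sup_{z:\,\|w\|_\alpha\le B}\frac{\|y^n(z)-y(z)\|_\infty}{\psi(r(z))}\to0 .
\]
\item If $d'=0$ and $r(1+b(r))=o(\psi(r))$, the same holds with the $\gamma$-H\"older norm, for every $\gamma<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $K_n$, and choose a readout with error at most $1/n$ in $d_{\gamma_n}$. Here $\gamma_n\uparrow\eta$, or $\gamma_n\uparrow1$ if $d'=0$. On $K_n$, the weighted errors are at most $C/(n\psi(0))$ for large $n$. If $r=r(z)>n$, then (i) gives
\[
\|y^n-y\|_\infty\le a(n)+1+a(r)\le2a(r)+1 .
\]
If $d'=0$, it also gives $\|y^n-y\|_{\mathrm{Lip}}\le Cr(1+b(r))$. After division by $\psi(r)$, these bounds tend to zero as $n\to\infty$, uniformly in $r>n$.
\end{proof}

\begin{remark}
The weight in (a) only has to be unbounded and to outgrow the target solution. In (b), every superlinear weight works when $f$ is bounded. The sequence in Corollary \ref{cor:global} is deterministic. It therefore converges almost surely for every random control with an $\eta$-H\"older geometric lift, such as Stratonovich Brownian motion with $\eta<1/2$.
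\end{remark}

\subsection{Sharpness and Approximation of Causal Maps}

We first show that the inequality $\theta>1-\eta$ cannot be relaxed, even if the approximation is only required for smooth controls.

\begin{proposition}\label{prop:sharp}
Let $\eta\in(0,1)$, $m=d'=1$, $d=0$ and $[T_0,T_1]=[0,2\pi]$. There is a continuous functional $g$ which satisfies \eqref{eq:controlled} with $k=0$ and $\theta=1-\eta$, and a ball $B^\eta(R)$, with the following property. For every readout $F$, the error $|y^F_{T_1}-y_{T_1}|$ is unbounded over the smooth controls in $B^\eta(R)$.
\end{proposition}

\begin{proof}
Consider the lacunary series
\[
g(t)=\sum_{j\ge1}2^{-j(1-\eta)}\cos(2^jt),\qquad h^n_t=\sum_{n<j\le2n}2^{-j\eta}\sin(2^jt).
\]
Splitting the sums at $2^j\approx1/(t-s)$ shows that $g$ is $(1-\eta)$-H\"older, and that the $h^n$ are $\eta$-H\"older uniformly in $n$. The lifts $X^n=\exp(h^n)$ thus lie in one ball, and they converge uniformly to the constant path. By orthogonality, the target solutions satisfy
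\[
y_{T_1}=\int_0^{2\pi}g\dd h^n=\pi n .
\]
For the constant control, any Sig-CDE has the solution $y^F=0$. By (F4), its solutions for $X^n$ exist for large $n$ and tend to $0$.
\end{proof}

Finally, we ask which maps can be approximated when they are not assumed to come from an equation. Let $d=1$, $x_t=t-T_0$ and $d'\ge1$, so that the Sig-CDE has a drift. For $B>0$, let
\[
K=\{(w,X):\|w\|_\alpha\le B,\ \|X\|_\eta\le B\}.
\]
A map $\Phi:K\to C([T_0,T_1],\RR^m)$ is \emph{causal} if $\Phi(w,X)_{T_0}=w^{(1)}_{T_0}$ and if $\Phi(w,X)_t$ depends only on $w$ and $X|_{[T_0,t]}$. The solution map of a Sig-CDE that is solvable on $K$ is continuous and causal. So is every uniform limit of such maps.

\begin{theorem}\label{thm:closure}
If $m\ge d'$, the uniform limits on $K$ of solution maps of linear Sig-CDEs are exactly the continuous causal maps. If $m<d'$, there is a continuous causal map which is not a uniform limit of solution maps of Sig-CDEs, whatever their readouts.
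\end{theorem}

\begin{proof}
Suppose that $m\ge d'$, and let $\iota:\RR^{d'}\to\RR^m$ be the inclusion. We record a small copy of $X$ in the solution and let the drift read it. Fix a continuous causal $\Phi$ and $\varepsilon>0$. As $\Phi(K)$ is compact, there is a partition $T_0=t_0<\dots<t_J=T_1$ such that each $\Phi(z)$ oscillates by at most $\varepsilon$ on any two consecutive intervals. Put $\Delta_0=0$ and $\Delta_i(z)=\Phi(z)_{t_i}-\Phi(z)_{t_{i-1}}$. Choose continuous functions $\varphi_i\ge0$ with support in $(t_i,t_{i+1})$ and integral $1$, and set
\[
h(z)_t=\sum_{i<J}\Delta_i(z)\int_{T_0}^t\varphi_i(r)\dd r .
\]
Let $\Psi(z)$ be the continuation of $w$ by the rough path $h(z)+\varepsilon\iota X$. By (F3), $\Psi$ is continuous on $K$. Its first level is uniformly within $\varepsilon(1+BT_1^\eta)$ of $\Phi$.

We claim that $\Psi(z)|_{[0,t_i]}$ determines $w$ and $X|_{[T_0,t_i]}$. This is clear for $i=0$. If it holds for $i$, then by causality $\Delta_i(z)$ is known, and hence so are the increments of $h(z)$ on $[t_i,t_{i+1}]$. Translating back recovers $\varepsilon\iota X$, and thus $X$, on that interval. This proves the claim.

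Since $K$ is compact, it follows that $\Delta_i(z)=\Gamma_i(\Psi(z)|_{[0,t_i]})$ for a continuous function $\Gamma_i$ on a compact subset of $C([0,t_i],T^\nu(\RR^m))$. Extend $\Gamma_i$ to the whole space by Tietze's theorem, and define
\[
f(t,Y)=\sum_{i<J}\varphi_i(t)\,\Gamma_i(Y|_{[0,t_i]}),\qquad g\equiv\varepsilon\iota .
\]
Then $f$ is a continuous functional, and $g$ is controlled of order $0$. The expansion in (F4), applied to $\dd Y=Y\otimes(\dd h+\varepsilon\iota\dd X)$, shows as in Step 1 above that $\Psi=\Psi(z)$ solves \eqref{eq:target} with these coefficients.

To see uniqueness, let $Y$ be a solution that agrees with $\Psi$ up to $t_i$. Both paths then have the same drift on $[t_i,t_{i+1}]$. For $k=0$ we have $E^p(Y_s,A)=Y_s\otimes E^p(\one,A)$. So, on that interval, the defects of $Y$ satisfy
\[
Y_{s,t}=E^p(\one,X_{s,t})+h_t-h_s+Y_s^{-1}\otimes D_{s,t}+O((t-s)^{1+\alpha}),
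\]
and the same holds for $\Psi$. Hence $\sum_{\cP}|Y_{s,t}-\Psi_{s,t}|\to0$ as $|\cP|\to0$. The identity
\[
Y_t\otimes\Psi_t^{-1}-Y_s\otimes\Psi_s^{-1}=Y_s\otimes(Y_{s,t}-\Psi_{s,t})\otimes\Psi_t^{-1}
\]
shows that $Y=\Psi$ up to $t_{i+1}$, as far as $Y$ is defined. By induction, all data in $K$ are well-posed. Theorem \ref{thm:main} approximates $\Psi$ uniformly by linear Sig-CDEs, and $\varepsilon$ was arbitrary.

Now suppose that $m<d'$, and consider
\[
\Phi(w,X)_t=w^{(1)}_{T_0}+|X^{(1)}_{T_0,t}|\,e_1 .
\]
Take a Sig-CDE that is solvable on $K$, and let $S$ be its solution when $w$ and $X$ are constant. The $m\times d'$ block of $F(S_t)$ that multiplies $\dd X$ has a non-trivial kernel. Choose a unit vector $v_t$ in this kernel, measurably in $t$. For some $j$ we have $\int_{T_0}^{T_1}|v^j_t|\dd t\ge(T_1-T_0)/d'$. After changing signs, we may assume that $v^j\ge0$.

Let $X'$ be the signature of $c\int_{T_0}^\cdot v_t\dd t$. Here $c>0$ is chosen, independently of $F$, so small that $X'\in B^\eta(B)$. The same path $S$ solves \eqref{eq:lift} for the control $X'$. However, the two values of $\Phi$ at time $T_1$ differ by at least $c(T_1-T_0)/d'$. The uniform error is therefore at least $c(T_1-T_0)/(2d')$.
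\end{proof}

\appendix
\section{Auxiliary Results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:SW}]
By (F1), (F3) and the shuffle identity, the functionals $\ip{\ell}{\hat Y_t}$ form a unital algebra of continuous functions on the compact space $[0,T_1]\times B^\alpha(R)$. Their values determine $t=\ip{e_0}{\hat Y_t}$. By \eqref{eq:timeint}, they also determine the moments
\[
\int_0^tr^n\ip{e_u}{Y_r}\dd r=n!\,\big\langle(e_0^{\otimes n}\shuffle e_u)\otimes e_0,\hat Y_t\big\rangle
\]
for all $n$ and $u$, and hence $Y|_{[0,t]}$. A non-anticipative functional is thus constant on each set of points that the algebra does not separate. The Stone--Weierstrass theorem on the corresponding quotient gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
The bounds \eqref{eq:E1} hold because the maps $V_J^p\id$ are polynomials in $(p,Z)$ and $|\ip{e_J}{A}|\le C\lambda^{|J|}$.

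For \eqref{eq:E2}, let $U_i$ be the vector field $Z\mapsto Z\otimes e_i$. Then $V_j^p=\sum_i\ip{p^{ij}}{\cdot}\,U_i$, and $(U_u\ip{p}{\cdot})(Z)=\ip{p}{Z\otimes e_u}$. By the Leibniz rule, $(V_J^p\id)(Z)$ is a finite sum of terms
\[
\prod_{l=1}^{|J|}\ip{p^{i_lj_l}}{Z\otimes e_{u_l}}\;Z\otimes e_v,\qquad|u_l|\le|J|-1 .
\]
Replacing $p$ by $p'$ changes this sum by at most $C\sum_{|u|<|J|}|\ip{p-p'}{Z\otimes e_u}|$. Multiplying by $\lambda^{|J|}\le\lambda^{1+|u|}$ gives \eqref{eq:E2}.

For \eqref{eq:E3}, cut off the vector fields outside a fixed ball that contains $Z$ and $E^p(Z,A)$ in its interior. By Chow's theorem and the equivalence of homogeneous norms \cite[Section 7.5]{FV}, $A$ and $A'$ are the step-$N$ signatures of Lipschitz paths of length at most $C\lambda$. Let $\varphi$ and $\varphi'$ be the flow maps along these paths. They are Lipschitz with constant $C$. Taylor expansion and Chen's relation show that each of
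\[
\varphi(Z)-E^p(Z,A),\qquad\varphi'(E^p(Z,A))-E^p(E^p(Z,A),A'),\qquad\varphi'(\varphi(Z))-E^p(Z,A\otimes A')
\]
is bounded by $C\lambda^{N+1}$. The triangle inequality completes the proof.
\end{proof}

\end{document}
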